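\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\inn}[2]{\langle #1, #2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\kne}{k_{\mathrm{NE}}}
\newcommand{\kws}{k_{\mathrm{WS}}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\gen}{\mathcal{L}}

\title{Optimal grids for approximate Nash equilibria\\ via Discrepancy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixed strategy is $k$-uniform if all its probabilities are multiples of $1/k$. Babichenko, Barman and Peretz showed that every game with $n$ players and $m$ actions has a $k$-uniform $\eps$-Nash equilibrium with $k = O(\log(nm/\eps)/\eps^2)$. Arieli and Babichenko asked whether the dependence on $n$ can be removed.

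We prove that it cannot be removed, but that it can be reduced: for fixed $m$ and fixed small $\eps$ the optimal $k$ is $\Theta(\sqrt{\log n})$. More generally, we find the order of the optimal $k$ whenever one of $n$, $m$, $1/\eps$ is bounded. For well-supported equilibria we find it for all $n$, $m$ and small $\eps$; it is $\min\{ \sqrt{nm}/\eps,\ \log(2+\eps^2nm)/\eps^2\}$. The upper bounds follow from an approximate Carath\'eodory theorem for product distributions, which we prove by running a Lovett--Meka random walk on multilinear functions.
\end{abstract}

\section{Introduction}

Nash's Theorem provides an equilibrium in every finite game, but the strategies that it provides may be complicated. Approximate equilibria can be much simpler. Alth\"ofer~\cite{Alt94} and Lipton and Young~\cite{LY94} observed that in a zero-sum game with $m$ actions, a player loses only $\eps$ by drawing uniformly from a suitable list of $O(\log(m)/\eps^2)$ actions. Lipton, Markakis and Mehta~\cite{LMM03} extended this to Nash equilibria of general games, and Barman~\cite{Bar15} put such arguments in the framework of the approximate Carath\'eodory Theorem. The length of the list bounds the randomness that a player needs and the size of a population that can implement the strategy. It also governs the running time of the algorithm that tries all lists.

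Formally, a game with $n \geq 2$ players and $m \geq 2$ actions consists of payoff functions $u_1,\ldots,u_n : [m]^n \to [0,1]$. A \emph{profile} $\bm{x} = (\bm{x}_1,\ldots,\bm{x}_n)$ assigns a distribution on $[m]$ to each player, and for $f : [m]^n \to \setR$ we write $f(\bm{x})$ for the expectation under the product distribution. The profile is an \emph{$\eps$-Nash equilibrium} if no player gains more than $\eps$ by deviating. It is an \emph{$\eps$-well-supported equilibrium} if every action that is played with positive probability is within $\eps$ of a best response, which is a stronger condition. We call $\bm{x}$ \emph{$k$-uniform} if it lies on the grid of multiples of $\frac1k$, and we denote
\[
 \kne(n,m,\eps) := \min\{ k \in \setN \mid \textrm{every game has a $k$-uniform $\eps$-Nash equilibrium}\}.
\]
The quantity $\kws(n,m,\eps) \geq \kne(n,m,\eps)$ is defined in the same way for well-supported equilibria.

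The bound of \cite{LMM03} is polynomial in $n$. After an improvement by H\'emon, de Rougemont and Santha~\cite{HRS08}, it was reduced to $O(\log(nm/\eps)/\eps^2)$ by Babichenko, Barman and Peretz~\cite{BBP17}. All these proofs take $k$ independent samples from an exact equilibrium. The term $\log m$ is needed already for two players~\cite{Alt94,KY15}. The role of $n$ was studied by Arieli and Babichenko~\cite{AB17}. They showed that a constant $k$ suffices if a small fraction of the players may remain unsatisfied, and that $\Theta(\log n)$ is the right answer for correlated equilibria. They also constructed a game in which, for $k \ll \sqrt{\log n}$, the grid points next to the exact equilibrium are not approximate equilibria. However, that game has approximate equilibria elsewhere on the grid. This leaves two questions:
\begin{itemize}
\item \emph{The number of players.} For fixed $m$ and $\eps$, do $\kne$ and $\kws$ stay bounded as $n \to \infty$? If not, how fast do they grow? This is the main question of \cite{AB17}, and to our knowledge no lower bound that grows with $n$ was known.
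\item \emph{Independent sampling.} It is shown in \cite{BBP17} that $\Omega(\log(nm))$ independent samples are necessary. Can a more careful rounding do better?
\end{itemize}

Both questions lead to \emph{discrepancy theory}. For one class of games, Arieli and Babichenko proved that rounding the equilibrium to a neighboring point of a constant grid is equivalent to a case of the Beck--Fiala conjecture. That conjecture now follows from the work of Guo, Fang and Lu~\cite{GFL26}, which does not address general games. Our starting point is a different connection. Reis and Rothvoss~\cite{RR22} round the weights of a convex combination one bit at a time, following \cite{LSV86,DNTT18}, and choose the direction of each bit with the random walk of Lovett and Meka~\cite{LM15}. As in Spencer's Theorem~\cite{Spe85}, this beats independent sampling:
\begin{theorem}[\cite{RR22}] \label{thm:RR}
Let $X \subseteq [-1,1]^M$, $\bm{z} \in \mathrm{conv}(X)$ and $k \leq M$. Then some $\bm{v}_1,\ldots,\bm{v}_k \in X$ satisfy $\|\bm{z} - \frac1k \sum_{i=1}^k \bm{v}_i\|_\infty \lesssim \sqrt{\log(2M/k)/k}$.
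\end{theorem}
We write $A \lesssim B$ if $A \leq CB$ for an absolute constant $C$, and $A \asymp B$ if also $B \lesssim A$. Theorem~\ref{thm:RR} can be applied to one player at a time, but then the errors of the $n$ players add up. To round all players together, one has to correlate their choices. The difficulty is that payoffs are multilinear rather than linear, so correlations introduce a bias.

\subsection{Our contribution}

We show that this bias can be controlled. Let $x_{\min}$ denote the smallest nonzero probability in a profile $\bm{x}$.

\begin{theorem} \label{thm:Cara}
Let $f_1,\ldots,f_M : [m]^n \to [0,1]$ with $M \geq nm$, let $\bm{x}$ be a profile and let $k \in \setN$. Set $D := \min\{ k, nm, 1/x_{\min}\}$. Then every probability in $\bm{x}$ can be rounded up or down to a multiple of $\frac1k$ so that the result is a profile $\bm{y}$ with
\[
 \max_{i \in [M]} |f_i(\bm{y}) - f_i(\bm{x})| \lesssim \frac{\sqrt{D \log(2M/D)}}{k}.
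\]
\end{theorem}

For $D = k$ this is the error in Theorem~\ref{thm:RR}, with no loss for having $n$ players. If no probability is small, then the error decays like $1/k$ instead of $1/\sqrt{k}$. An $\eps$-Nash equilibrium can afford to play every action with probability $\Omega(\eps/m)$, while a well-supported equilibrium cannot. This leads to two different bounds. For the rest of the paper we set $s := \min\{n, 1/\eps\}$.

\begin{theorem} \label{thm:Upper}
For all $n,m \geq 2$ and $0<\eps<1$ one has
\[
 \kws(n,m,\eps) \lesssim \min\Big\{ \frac{\sqrt{nm}}{\eps}, \frac{\log(2+\eps^2nm)}{\eps^2} \Big\}
 \quad \textrm{and} \quad
 \kne(n,m,\eps) \lesssim \frac{\sqrt{ms\log(2n/s)}}{\eps}.
\]
\end{theorem}

Next, we construct games that have no approximate equilibrium anywhere on a coarse grid.

\begin{theorem} \label{thm:Lower}
There is a constant $\eps_0>0$ so that for all $n,m \geq 2$ and $0<\eps \leq \eps_0$:
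\begin{enumerate}
\item[(A)] $\kws(n,m,\eps) \gtrsim \min\{ \sqrt{nm}/\eps,\ \log(2+\eps^2nm)/\eps^2\}$.
\item[(B)] $\kne(n,m,\eps) \gtrsim \min\{ \sqrt{m}/\eps,\ \log(2+\eps^2m)/\eps^2\}$.
\item[(C)] $\kne(n,m,\eps) \gtrsim \sqrt{\min\{m,\log n\} \cdot \log n}\,/\eps$.
\item[(D)] $\kne(n,m,\eps) \gtrsim \sqrt{s\log(2n/s)}\,/\eps$.
\end{enumerate}
\end{theorem}

The proofs show that every $k$ above the upper bounds works and every $k$ below the lower bounds fails. Part (B) uses only two players and is close to the known zero-sum bounds~\cite{Alt94,KY15}; we include it to cover all $m$ and $\eps$.

Thus $\kws$ is determined up to an absolute constant. The upper bound on $\kne$ that results from Theorem~\ref{thm:Upper} and $\kne \leq \kws$ is matched by (B) for bounded $n$, by (D) for bounded $m$, and by (B) and (C) together for fixed $\eps$. In particular we can answer the question of \cite{AB17}:

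\begin{corollary}
Fix $0<\eps \leq \eps_0$. Then, with constants depending only on $\eps$,
\[
 \kne(n,m,\eps) = \Theta\big( \min\{ \sqrt{m \log n},\ \log(nm)\}\big) \quad \textrm{and} \quad \kws(n,m,\eps) = \Theta(\log(nm)).
\]
If $m$ is fixed as well, then $\kne = \Theta(\sqrt{\log n})$ and $\kws = \Theta(\log n)$.
\end{corollary}

We do not determine the order of $\kne$ when $n$, $m$ and $1/\eps$ are all unbounded.

\section{Preliminaries}

We collect the conventions and standard facts that the proofs need. For matrices, $\inn{\cdot}{\cdot}$ is the trace inner product and $\|\cdot\|_F$ is the Frobenius norm.

\paragraph{Games.} In the lower bounds we may use fewer than $n$ players and fewer than $m$ actions, since adding dummy players or copies of actions does not affect whether a $k$-uniform approximate equilibrium exists. We also allow payoffs in $[-4,4]$, which changes $\eps$ by a factor of 8. A $k$-uniform profile is $k'$-uniform for each multiple $k'$ of $k$. Hence, to rule out all $k \leq K$, it suffices to rule out all $k \in [K/2,K]$. The following is immediate from the definition.

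\begin{lemma} \label{lem:Gap}
In an $\eps$-Nash equilibrium, an action that pays at least $\gamma$ less than another action of the same player has probability at most $\eps/\gamma$.
\end{lemma}

\paragraph{Multi-affine functions.} A function $g : [-1,1]^N \to \setR$ is \emph{multi-affine} if it is affine in each variable. For $S \subseteq [N]$ we write $\partial_S g$ for the mixed partial derivative. We use the hypercontractive inequality (see \cite[Chapter 9]{OD14}) and Freedman's inequality~\cite{Fre75}.

\begin{lemma} \label{lem:Bonami}
If $g$ is multi-affine, $p \geq 2$ and $\bm{\sigma} \in \{-1,1\}^N$ is uniform, then
\[
 \E\big[|g(\bm{\sigma})-g(\bm{0})|^p\big]^{2/p} \leq \sum_{S \neq \emptyset} (p-1)^{|S|} (\partial_S g(\bm{0}))^2.
\]
\end{lemma}

\begin{lemma} \label{lem:Freedman}
Consider a martingale that starts at $0$, whose increments are bounded by $b$ in absolute value and whose conditional variances sum to at most $\beta^2$. Then its final value $X$ satisfies $\Pr[|X| \geq \lambda] \leq 2\exp(-\lambda^2/(2\beta^2+b\lambda))$.
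\end{lemma}

\paragraph{Sign matrices.} The next fact is a version of Kashin's Theorem~\cite{Kas77}. A random sign matrix has the stated property, see for example \cite{LPRTV05}.

\begin{lemma} \label{lem:Kashin}
There are constants $c_1>0$ and $C_1 \geq 1$ so that for every $d \in \setN$ there is a matrix $\bm{B} \in \{-1,1\}^{R \times d}$ with $R \leq C_1d$ and $\frac1R\sum_{i=1}^R |\inn{\bm{B}_i}{\bm{e}}| \geq c_1\|\bm{e}\|_2$ for all $\bm{e} \in \setR^d$.
\end{lemma}

\paragraph{Majority.} For $\bm{\nu} \in [-1,1]^G$ let $\psi(\bm{\nu}) := \E[\sign(\xi_1+\cdots+\xi_G)]$, where the $\xi_g$ are independent signs with means $\nu_g$ and $\sign(0) = 0$. The function $\psi$ is odd and multi-affine.

\begin{lemma} \label{lem:Majority}
For $\bm{\nu} \in [0,1]^G$ one has $\psi(\bm{\nu}) \gtrsim \min\{1, \|\bm{\nu}\|_1/\sqrt{G}\}$.
\end{lemma}
\begin{proof}
Generate $\xi_g$ by forcing it to be $1$ with probability $\nu_g$ and drawing it uniformly otherwise. Suppose that $J$ signs are forced and let $S$ be the sum of the others. By symmetry the conditional expectation of $\sign(J+S)$ is $\Pr[-J < S \leq J]$. The usual estimate for central binomial coefficients shows that this is $\gtrsim \min\{1,J/\sqrt{G}\} \geq 1-\exp(-J/\sqrt{G})$. Finally,
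\[
 \E\big[\exp(-J/\sqrt{G})\big] \leq \prod_{g=1}^G \Big(1-\frac{\nu_g}{2\sqrt{G}}\Big) \leq \exp\Big(-\frac{\|\bm{\nu}\|_1}{2\sqrt{G}}\Big). \qedhere
\]
\end{proof}

\section{Reduction from rounding profiles to balancing functions}

Here we deduce Theorem~\ref{thm:Cara} from a coloring result, using the bit-by-bit scheme of \cite{LSV86,DNTT18,RR22}. For $\bm{t} \in [-1,1]^N$ write $v_j(\bm{t}) := 1-t_j^2$ and $v_S(\bm{t}) := \prod_{j \in S} v_j(\bm{t})$. We call a multi-affine function $g : [-1,1]^N \to [0,1]$ \emph{$(\delta,D)$-regular} if for all $\bm{t} \in [-1,1]^N$, $j \in [N]$ and $d \geq 1$,
\begin{equation} \label{eq:Regular}
 |\partial_j g(\bm{t})| \leq \delta \qquad \textrm{and} \qquad \sum_{|S|=d} v_S(\bm{t}) \cdot (\partial_S g(\bm{t}))^2 \leq (4\delta^2D)^d.
\end{equation}
The following theorem is proved in Section~\ref{sec:Balancing}.

\begin{theorem} \label{thm:Balancing}
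Let $N \leq M$, $1 \leq D \leq M$ and $0<\delta \leq 1/D$. If $g_1,\ldots,g_M : [-1,1]^N \to [0,1]$ are $(\delta,D)$-regular, then there is a coloring $\bm{\sigma} \in \{-1,1\}^N$ with
\[
 \max_{i \in [M]} |g_i(\bm{\sigma}) - g_i(\bm{0})| \lesssim \delta\sqrt{D\log(2M/D)}.
\]
\end{theorem}

It allows us to remove the last bit of all probabilities at once.

\begin{lemma} \label{lem:OneBit}
Let $f_1,\ldots,f_M : [m]^n \to [0,1]$ with $M \geq nm$. Let $1/\delta$ be an even integer and let $\bm{x}$ be a profile with entries in $\delta\setZ$. Let $1 \leq D \leq \min\{1/\delta, nm\}$ and suppose that $D = nm$ or $x_{\min} \geq 1/D$. Then one can change each odd multiple of $\delta$ in $\bm{x}$ by $\pm\delta$ so that the result is a profile $\bm{y}$ with $\max_i |f_i(\bm{y})-f_i(\bm{x})| \lesssim \delta\sqrt{D\log(2M/D)}$.
\end{lemma}
\begin{proof}
Each player has an even number of actions whose probability is an odd multiple of $\delta$. Match them in pairs, and let $N \leq nm$ be the total number of pairs. For $\bm{t} \in [-1,1]^N$ let $\bm{x}(\bm{t})$ be the profile in which, for each pair $p = (a,a')$, we add $\delta t_p$ to the probability of $a$ and subtract it from that of $a'$. By Theorem~\ref{thm:Balancing} it suffices to show that $g(\bm{t}) := f(\bm{x}(\bm{t}))$ is $(\delta,D)$-regular for every $f : [m]^n \to [0,1]$.

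The function $g$ is multi-affine, with $|\partial_p g| \leq \delta$ and $|\partial_S g| \leq (2\delta)^{|S|}$. If $D = nm \geq N$, this already implies \eqref{eq:Regular}. So suppose that $x_{\min} \geq 1/D$. By continuity we may assume $\bm{t} \in (-1,1)^N$. Write $\bm{z} := \bm{x}(\bm{t})$. For a pair $p = (a,a')$ of player $j$, let $\phi_p$ be the function on $[m]^n$ that equals $\delta/z_j(a)$ if $j$ plays $a$, equals $-\delta/z_j(a')$ if $j$ plays $a'$, and is $0$ otherwise. Since $x_j(a) \geq 1/D \geq \delta$, we have
\[
 z_j(a) \geq x_j(a)(1-|t_p|) \geq \frac{v_p(\bm{t})}{2D},
\]
and the same holds for $a'$. Hence under $\bm{z}$ we have $\E[\phi_p] = 0$ and $\E[\phi_p^2] \leq 4\delta^2D/v_p(\bm{t})$.

If $S$ contains two pairs of the same player, then $\partial_S g = 0$. For every other set $S$ we have $\partial_S g(\bm{t}) = \E[f \phi_S]$, where $\phi_S := \prod_{p \in S}\phi_p$. These functions $\phi_S$ are pairwise orthogonal, because the players are independent and different pairs of one player are disjoint. Bessel's inequality gives $\sum_S \E[f\phi_S]^2/\E[\phi_S^2] \leq \E[f^2] \leq 1$, and \eqref{eq:Regular} follows.
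\end{proof}

Summing over the bits produces a geometric series.

\begin{proof}[Proof of Theorem~\ref{thm:Cara}]
Take $\ell_0$ large and round the entries of $\bm{x}$ up or down to multiples of $2^{-\ell_0}/k$, keeping each player's total equal to $1$. The resulting error tends to $0$ as $\ell_0 \to \infty$. For $\ell = \ell_0,\ldots,1$ we now apply Lemma~\ref{lem:OneBit} to the current profile with
\[
 \delta_\ell := 2^{-\ell}/k \qquad \textrm{and} \qquad D_\ell := \min\{2^\ell D, nm\}.
\]
An entry with original value $x$ never leaves the interval $[\lfloor kx \rfloor/k, \lceil kx \rceil/k]$. In particular zeros remain zero.

Let us check the hypotheses of the lemma. We have $D_\ell \leq 2^\ell k = 1/\delta_\ell$. Suppose that $D_\ell < nm$. If $D = k$, then every nonzero entry is at least $\delta_\ell = 1/D_\ell$. Otherwise $D = 1/x_{\min} \leq k$, and every nonzero entry is at least $\lfloor kx_{\min} \rfloor/k \geq x_{\min}/2 \geq 1/D_\ell$. Since $D \leq D_\ell \leq 2^\ell D$, the total error is
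\[
 \lesssim \sum_{\ell \geq 1} \frac{2^{-\ell}}{k}\sqrt{2^\ell D\log(2M/D)} \lesssim \frac{\sqrt{D\log(2M/D)}}{k}. \qedhere
\]
\end{proof}

\section{Balancing multi-affine functions} \label{sec:Balancing}

Throughout this section we work under the hypotheses of Theorem~\ref{thm:Balancing}, and we abbreviate $\rho := 4\delta^2D$. Let $D_0$ be a sufficiently large absolute constant.

\subsection{When a random coloring suffices}

\begin{lemma} \label{lem:Random}
Theorem~\ref{thm:Balancing} holds if $M \geq D^{1.01}$ or $D \leq D_0$.
\end{lemma}
\begin{proof}
In both cases $p := 2+\log M$ satisfies $p \lesssim \log(2M/D)$, so it suffices to achieve an error of $O(\sqrt{p\rho})$. If $p\rho \geq \frac12$, then any coloring does this, as the $g_i$ take values in $[0,1]$. Otherwise let $\bm{\sigma}$ be uniform. By Lemma~\ref{lem:Bonami} and \eqref{eq:Regular},
\[
 \E\Big[\max_i |g_i(\bm{\sigma})-g_i(\bm{0})|\Big] \leq M^{1/p}\Big(\sum_{d \geq 1} (p\rho)^d\Big)^{1/2} \lesssim \sqrt{p\rho}. \qedhere
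\]
\end{proof}

\subsection{A partial coloring from a random walk}

From now on assume $D_0 \leq D \leq M \leq D^{1.01}$. We measure the distance from a full coloring by $v(\bm{t}) := \sum_{j} v_j(\bm{t})$. As in \cite{LM15}, we run a random walk and freeze a function once it has moved too far. A frozen function still drifts, because it is not linear. The main point is that the covariance of the walk differs from a diagonal matrix only by a term of low rank, and the Hessian of a multi-affine function has zero diagonal. This makes the drift small.

\begin{lemma} \label{lem:Partial}
Let $D^{0.99} \leq q \leq D$. Suppose that $\bm{t}_0 \in [-1,1]^N$ satisfies $\sum_j v_j(\bm{t}_0)(\partial_j g_i(\bm{t}_0))^2 \leq 4\delta^2q$ for all $i$. Then there is a $\bm{t} \in [-1,1]^N$ with $v(\bm{t}) \leq q/2$ and
\[
 \max_{i \in [M]} |g_i(\bm{t})-g_i(\bm{t}_0)| \lesssim \delta\sqrt{q\log(2M/q)}.
\]
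\end{lemma}
\begin{proof}
Set
\[
 T := \log\frac{100M}{q}, \qquad r := \Big\lfloor \frac{q}{100T^2} \Big\rfloor, \qquad \Lambda := 30\,\delta\sqrt{qT}.
\]
Then $4 \leq T \lesssim \log D$ and $r \geq q/(200T^2)$. Let $\eta>0$ be a step size. Below, $o(1)$ refers to $\eta \to 0$ with everything else fixed, and it is uniform over all steps and outcomes.

\paragraph{The walk.} Starting from $\bm{t}_0$ we make $\lceil T/\eta^2 \rceil$ steps. An index $i$ is \emph{frozen} from the first time on at which $|g_i(\bm{t}_l)-g_i(\bm{t}_0)| \geq \Lambda$. At the current point $\bm{t}_l$, let $\bm{V} := \mathrm{diag}(v_j(\bm{t}_l))$ and let $\bm{W}$ be $\bm{V}^{1/2}$ with all entries below $\sqrt{\eta}$ replaced by zero. If at most $r$ indices are frozen, let $\bm{P}$ be the orthogonal projection onto the span of the vectors $\bm{W}\nabla g_i(\bm{t}_l)$ for frozen $i$. Otherwise let $\bm{P} := \bm{0}$. We move to
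\[
 \bm{t}_{l+1} := \bm{t}_l + \eta\,\bm{W}(\bm{I}-\bm{P})\bm{\xi}_l,
\]
where $\bm{\xi}_l \in \{-1,1\}^N$ is uniform and independent of the past. For $\eta \leq 1/(4N)$, coordinate $j$ moves by at most $v_j\sqrt{\eta N} \leq v_j/2 \leq 1-|t_j|$, so the walk stays in the cube. By Taylor's formula, every smooth function $F$ satisfies
\[
 \E[F(\bm{t}_{l+1})-F(\bm{t}_l) \mid \textrm{past}] = \eta^2(\gen F + o(1)), \qquad \gen F := \tfrac12\inn{\bm{V}^{1/2}(\nabla^2F)\bm{V}^{1/2}}{\bm{I}-\bm{P}}.
\]
As $\bm{P}$ always has rank at most $r$, we have
\begin{equation} \label{eq:Rank}
 |\inn{\bm{B}}{\bm{I}-\bm{P}}| = |\inn{\bm{B}}{\bm{P}}| \leq \sqrt{r}\,\|\bm{B}\|_F \quad \textrm{for every $\bm{B}$ with zero diagonal.}
\end{equation}

\medskip\noindent{\bf Claim I.} \emph{The final point satisfies $v(\bm{t}) \leq q/2$ with probability at least $0.9$.}

We have $\gen v = -\sum_j v_j(1-P_{jj}) \leq -v+r$. So the final expectation of $v$ is at most $\exp(-T)N + r + o(1) \leq q/50$, and Markov's inequality applies.

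\medskip
Now fix one function $g = g_i$. Let $\bm{a} := \nabla g(\bm{t}_0)$, $\bm{h}(\bm{t}) := \nabla g(\bm{t})-\bm{a}$ and $\bm{H} := \nabla^2 g$. We decompose
\[
 g(\bm{t}_l)-g(\bm{t}_0) = \inn{\bm{a}}{\bm{t}_l-\bm{t}_0} + X_l + A_l, \qquad X_l := \sum_{l'<l} \inn{\bm{h}(\bm{t}_{l'})}{\bm{t}_{l'+1}-\bm{t}_{l'}},
\]
so that $A_l$ collects the terms of second and higher order.

\medskip\noindent{\bf Claim II.} \emph{With probability $1-o(1)$ one has $|A_l-A_{l'}| \leq \delta\sqrt{q}$ for all $l,l'$.}

The matrix $\bm{H}$ has zero diagonal, and $\|\bm{V}^{1/2}\bm{H}\bm{V}^{1/2}\|_F \leq \sqrt{2}\rho$ by \eqref{eq:Regular}. Using \eqref{eq:Rank} and $\delta D \leq 1$ we get $|\gen g| \leq \sqrt{r}\rho \leq 4\delta\sqrt{r}$. The increments of $A_l$ have size $O(\eta^2)$ and conditional mean $\eta^2(\gen g+o(1))$. The absolute values of these means add up to at most $4\delta\sqrt{r}\,T+o(1) \leq 0.4\,\delta\sqrt{q}+o(1)$. The centered increments form a martingale of total variance $o(1)$, so the claim follows from Doob's inequality.

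\medskip\noindent{\bf Claim III.} \emph{One has $\Pr[\max_l |\inn{\bm{a}}{\bm{t}_l-\bm{t}_0}| \geq \Lambda/3] \leq 2\exp(-5T)+o(1)$.}

We charge the variance to an energy function, an idea from Bansal, Dadush and Garg~\cite{BDG19}. Let $U(\bm{t}) := \sum_j a_j^2v_j(\bm{t})$. Then $U(\bm{t}_0) \leq 4\delta^2q$ and $\gen U \leq -U+\delta^2r$. Take $\theta := \pm\sqrt{T}/(\delta\sqrt{q})$, so that $|\theta|\delta \leq \frac15$ as $D$ is large. The function $\Psi(\bm{t}) := \theta\inn{\bm{a}}{\bm{t}-\bm{t}_0}+\theta^2U(\bm{t})$ has $|\partial_j\Psi| \leq 1.4\,|\theta a_j|$. Therefore
\[
 \frac{\gen \exp(\Psi)}{\exp(\Psi)} = \gen\Psi + \tfrac12\|(\bm{I}-\bm{P})\bm{V}^{1/2}\nabla\Psi\|_2^2 \leq \theta^2(-U+\delta^2r) + 0.98\,\theta^2U \leq \theta^2\delta^2r.
\]
Hence $\exp(\Psi(\bm{t}_l)-\theta^2\delta^2r\eta^2l)$ is a supermartingale, up to an error of $o(\eta^2)$ per step. We stop it when $\theta\inn{\bm{a}}{\bm{t}_l-\bm{t}_0}$ first reaches $|\theta|\Lambda/3 = 10T$. Since $U \geq 0$, $\Psi(\bm{t}_0) \leq 4T$ and $\theta^2\delta^2rT \leq 1$, this happens with probability at most $\exp(-5T)+o(1)$. Add the bounds for the two signs of $\theta$.

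\medskip\noindent{\bf Claim IV.} \emph{One has $\Pr[\max_l |X_l| \geq \Lambda/3] \lesssim TD^{-0.48}$.}

The sequence $X_l$ is a martingale whose increments have conditional variance at most $\eta^2Q(\bm{t}_l)$, where $Q := \sum_j v_jh_j^2$. Note that $Q(\bm{t}_0) = 0$. Also $|h_j| \leq 2\delta$, and so $Q \leq 4\delta^2N \leq \rho D^{0.01}$ everywhere. Differentiating twice gives
\[
 \partial_b\partial_cQ = -2h_b^2\,\mathbf{1}[b=c] + 2\sum_j v_jH_{jb}H_{jc} - 4(t_bh_b+t_ch_c)H_{bc} + 2\sum_j v_jh_j\,\partial_j\partial_b\partial_cg.
\]
Multiply each of these four matrices by $\bm{V}^{1/2}$ on both sides. The first is negative semidefinite. The second is positive semidefinite, with trace at most $4\rho^2$. The third and the fourth have zero diagonal. By \eqref{eq:Regular} and the Cauchy--Schwarz inequality, their Frobenius norms are $O(\delta\rho)$ and $O(\sqrt{Q}\rho^{3/2})$. Using \eqref{eq:Rank} together with $r \leq D$, $\delta \leq 1/D$ and $\rho \leq 4/D$, we obtain
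\[
 \gen Q \leq C\big(\rho^2 + \sqrt{r}\,\delta\rho + \sqrt{r}\,\rho^2D^{0.005}\big) \leq C'\delta^2D^{0.51}
\]
for absolute constants $C,C'$. It follows that $\E[Q(\bm{t}_l)] \lesssim T\delta^2D^{0.51}$ and $\E[X_l^2] \lesssim T^2\delta^2D^{0.51}$ for all $l$. Doob's inequality and $q \geq D^{0.99}$ give the claim.

\paragraph{Conclusion.} An index can only become frozen if Claim II fails for it or one of the events in Claims III and IV occurs. So the expected number of frozen indices is at most
\[
 2M\exp(-5T) + O(MTD^{-0.48}) + o(1) \leq \frac{q}{50}\exp(-4T) + O(D^{0.53}\log D) \leq \frac{r}{10}.
\]
Thus with positive probability, at most $r$ indices are ever frozen, the final point has $v(\bm{t}) \leq q/2$, and the bound in Claim II holds for all $i$. Consider such an outcome. A function that is never frozen moves by less than $\Lambda$. A frozen function has moved by $\Lambda+o(1)$ when it is frozen. All later steps are orthogonal to its current gradient, so it subsequently changes only through $A_l$, that is, by at most $\delta\sqrt{q}$.
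\end{proof}

\subsection{Completing the coloring}

It remains to repeat Lemma~\ref{lem:Partial} until independent rounding becomes harmless.

\begin{proof}[Proof of Theorem~\ref{thm:Balancing}]
By Lemma~\ref{lem:Random} we may assume $D_0 \leq D \leq M \leq D^{1.01}$. Start at $\bm{0}$ and apply Lemma~\ref{lem:Partial} with $q = D, D/2, D/4, \ldots$ for as long as $q \geq D^{0.99}$. In the first round its hypothesis is \eqref{eq:Regular} with $d=1$. In the later rounds it follows from $v(\bm{t}_0) \leq q$ and $|\partial_jg_i| \leq \delta$. We arrive at a point $\bm{t}$ with $v(\bm{t}) \leq D^{0.99}$ and
\[
 |g_i(\bm{t})-g_i(\bm{0})| \lesssim \delta\sum_{\ell \geq 0}\sqrt{2^{-\ell}D\log(2^{\ell+1}M/D)} \lesssim \delta\sqrt{D\log(2M/D)} \quad \textrm{for all } i.
\]
Now replace the coordinates $t_j$, one after the other, by independent signs $\sigma_j$ with mean $t_j$. As $g_i$ is multi-affine, its values form a martingale. The increments are at most $2\delta$ in absolute value and the conditional variances sum to at most $\delta^2v(\bm{t})$. By Lemma~\ref{lem:Freedman} and the union bound, some outcome satisfies
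\[
 \max_i |g_i(\bm{\sigma})-g_i(\bm{t})| \lesssim \delta\big(\sqrt{D^{0.99}\log(2M)}+\log(2M)\big) \lesssim \delta\sqrt{D}. \qedhere
\]
\end{proof}

\section{Upper bounds for approximate equilibria}

We now apply Theorem~\ref{thm:Cara} to the payoff functions. We will use that $D\log(2M/D) \lesssim D'\log(2M/D')$ whenever $1 \leq D \leq D' \leq M$.

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
Let $\bm{x}$ be an exact Nash equilibrium. Apply Theorem~\ref{thm:Cara} to the $M = nm$ functions $u_j(a,\cdot)$ that give the payoff of player $j$ for action $a$. Since $D \leq \min\{k,nm\}$, the error is
\[
 \lesssim \min\Big\{ \frac{\sqrt{nm}}{k}, \sqrt{\frac{\log(2+nm/k)}{k}} \Big\}.
\]
This is at most $\eps/2$ once $k$ exceeds a large multiple of the claimed bound on $\kws$. Every action played in $\bm{y}$ is also played in $\bm{x}$, so it is a best response to $\bm{x}$. Hence it is within $\eps$ of a best response to $\bm{y}$.

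For the bound on $\kne$ we use trembling hands, as in Selten~\cite{Sel75}. Consider the game in which each player's action is independently replaced by a uniformly random one with probability $\eps/2$. Take an equilibrium of that game, and let $\bm{x}$ be the distribution of the actions after the replacement. In $\bm{x}$, every player puts mass at least $1-\eps/2$ on best responses. So $\bm{x}$ is an $\frac{\eps}{2}$-Nash equilibrium of the original game, and $x_{\min} \geq \eps/(2m)$. Apply Theorem~\ref{thm:Cara} to the $M = n(m+1)$ functions $u_j$ and $u_j(a,\cdot)$. Now $D \leq \min\{nm,2m/\eps\} \asymp ms$, and the error is $\lesssim \sqrt{ms\log(2n/s)}/k$. When the error is at most $\eps/4$, the profile $\bm{y}$ is an $\eps$-Nash equilibrium.
\end{proof}

\begin{remark}
For $m=2$ and fixed $\eps \leq \eps_0$, Theorems~\ref{thm:Upper} and~\ref{thm:Lower} say that the coarsest uniform grid that always contains an $\eps$-Nash equilibrium has $(\log n)^{\Theta(n)}$ points. This is superpolynomial in the input size $n2^n$. It would be interesting to know whether our upper bound on $\kne$ remains tight when $n$, $m$ and $1/\eps$ grow together.
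\end{remark}

\section{Lower bounds for approximate equilibria}

In this section we prove Theorem~\ref{thm:Lower}. We always assume that $\eps$ is below a sufficiently small absolute constant. In each game, some \emph{source} players are steered towards a target that avoids the grid, and other players detect that they miss it. Detecting players of this kind appear in \cite[Proposition 1]{AB17}, where they do not influence the source players. We let them report the direction of the error, and the report determines the payoffs of the source players.

\subsection{Two players and well-supported equilibria}

We start with a matrix of large discrepancy, in a form that is not restricted to sign vectors.

\begin{lemma} \label{lem:Matrix}
For every $M \geq 2$ there are $d < M$, $\tau>0$ and $\bm{A} \in [-1,1]^{M \times d}$ so that
\[
 d\tau \leq \frac14, \qquad \frac{1}{\tau} \gtrsim \min\Big\{ \frac{\sqrt{M}}{\eps}, \frac{\log(2+\eps^2M)}{\eps^2} \Big\},
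\]
and $\max_i \inn{\bm{A}_i}{\bm{e}} \geq 30\eps$ for every $\bm{e} \in \setR^d$ with $\min_a |e_a| \geq \tau$.
\end{lemma}
\begin{proof}
We may use fewer than $M$ rows and repeat them. If $M < 2C_1$, take $d=1$, the rows $1$ and $-1$, and $\tau = 30\eps$.

Otherwise let $d = Ld_0$ with $L,d_0 \in \setN$ chosen below, and let $\bm{B}$ be the matrix from Lemma~\ref{lem:Kashin} with $d_0$ columns. The rows of $\bm{A}$ are the vectors $(\pm\bm{B}_i,\ldots,\pm\bm{B}_i)$ with $L$ blocks and arbitrary signs. There are at most $C_12^Ld_0$ of them. Splitting $\bm{e}$ into blocks $\bm{e}^1,\ldots,\bm{e}^L$, we get
\[
 \max_i \inn{\bm{A}_i}{\bm{e}} \geq \frac1R\sum_{i=1}^R\sum_{b=1}^L |\inn{\bm{B}_i}{\bm{e}^b}| \geq c_1L\sqrt{d_0}\,\tau.
\]
So we set $\tau := 30\eps/(c_1L\sqrt{d_0})$. Then $d\tau \leq \frac14$ holds as long as $d_0 \leq d_1 := \lfloor (c_1/(120\eps))^2 \rfloor$. If $M < 2C_1d_1$, choose $L := 1$ and $d_0 := \lfloor M/(2C_1) \rfloor$, which gives $1/\tau \gtrsim \sqrt{M}/\eps$. If $M \geq 2C_1d_1$, choose $d_0 := d_1$ and $L := \lfloor \log_2(M/(C_1d_1)) \rfloor$, which gives $1/\tau \gtrsim \log(2+\eps^2M)/\eps^2$. In both cases $d < C_12^Ld_0 \leq M$.
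\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}.(B)]
Apply Lemma~\ref{lem:Matrix} with $M = m$ and let $k \leq 1/(2\tau)$. Consider the zero-sum game in which the maximizer picks a row $i$ and the minimizer picks a column $a \in [d]$ or stays idle. The payoff is $A_{ia}-\tau\inn{\bm{A}_i}{\bm{1}}$, where the first term is absent if the minimizer is idle. If the columns have probabilities $\bm{w} \in \setR^d$, then row $i$ earns $\inn{\bm{A}_i}{\bm{w}-\tau\bm{1}}$. The minimizer can secure the payoff $0$ by playing $\bm{w} = \tau\bm{1}$. So in an $\eps$-Nash equilibrium no row earns more than $2\eps$. But in a $k$-uniform profile each $w_a$ is $0$ or at least $2\tau$, and then some row earns at least $30\eps$.
\end{proof}

For well-supported equilibria, both players of this game can be replaced by teams.

\begin{proof}[Proof of Theorem~\ref{thm:Lower}.(A)]
For $n \leq 4$ the claim follows from (B). Otherwise let $n_1 := \lfloor (n-1)/2 \rfloor$, apply Lemma~\ref{lem:Matrix} with $M := n_1(m-1) \asymp nm$, and let $k \leq 1/(2\tau)$. There are at most $n_1$ source players, $n_1$ detectors and one guard. Every player has an \emph{idle} action that pays $0$, and is called \emph{active} when playing anything else. We distribute the $d$ columns of $\bm{A}$ as actions among the source players and the $M$ rows among the detectors, at most $m-1$ per player. The payoffs are as follows.
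\begin{itemize}
\item An active guard gets $\frac12$ if some source player is active, and $-\frac12$ otherwise.
\item Row $i$ pays $Y_i-8\eps$. Here $Y_i := -\tau\inn{\bm{A}_i}{\bm{1}}$ if no source player is active, $Y_i := A_{ia}$ if exactly one is active and plays $a$, and $Y_i := 0$ otherwise.
\item Column $a$ pays $-1$ if the guard is active. Otherwise it pays $-A_{Ia}$, where $I$ is the first row that is played by a detector, or $0$ if no row is played.
\end{itemize}

Suppose that $\bm{x}$ is a $k$-uniform $\eps$-well-supported equilibrium. Let $\gamma$ be the probability that the guard is active and let $Z$ be the probability that all source players are idle. If $\gamma = 1$, then no column is played, and an active guard gets $-\frac12$; this is impossible. So $\gamma<1$, which forces $Z \geq \frac12-\eps \geq 0.4$. In particular every source player is idle with positive probability.

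For a column $a$ of player $j$ put $w_a := x_j(a)/x_j(\textrm{idle})$, and let $\bm{e} := \bm{w}-\tau\bm{1}$. Exactly one source player is active with probability $Z\|\bm{w}\|_1$, so $\|\bm{w}\|_1 \leq (1-Z)/Z \leq 1.5$. Moreover $\E[Y_i] = Z\inn{\bm{A}_i}{\bm{e}}$. Each $w_a$ is $0$ or at least $2\tau$, so some row has $\E[Y_i] \geq 12\eps$. Its owner is never idle, and thus $I$ is always defined. Every row that is played has $\E[Y_i] \geq 7\eps$, and so $\inn{\bm{A}_I}{\bm{e}} \geq 7\eps$ always holds.

Column $a$ has expected payoff $-z_a$, where $z_a := \gamma+(1-\gamma)\E[A_{Ia}]$. Comparing with the idle action shows that $z_a \geq -\eps$ for all $a$, and that $z_a \leq \eps$ if $w_a>0$. Consequently
\[
 \inn{\bm{z}}{\bm{e}} \leq \eps(\|\bm{w}\|_1+d\tau) < 2\eps.
\]
On the other hand, if $\gamma>0$, then $\|\bm{w}\|_1 \geq 1-Z \geq \frac12-\eps$ and so $\|\bm{w}\|_1-d\tau \geq 7\eps$. Whether or not $\gamma>0$, we reach the contradiction
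\[
 \inn{\bm{z}}{\bm{e}} = \gamma(\|\bm{w}\|_1-d\tau)+(1-\gamma)\E[\inn{\bm{A}_I}{\bm{e}}] \geq 7\eps. \qedhere
\]
\end{proof}

\subsection{A team that finds the signs of an error}

In an $\eps$-Nash equilibrium, every detector may raise a false alarm with small probability. We suppress these by repetition, in the spirit of the comparison and averaging gadgets of \cite{DGP09}. The next lemma recovers most signs of a vector whose individual entries may be far smaller than $\eps$.

\begin{lemma} \label{lem:Team}
Suppose that some players are divided into $G$ disjoint groups, and that $[L]$ is partitioned into sets $\mathcal{B}_1,\ldots,\mathcal{B}_G$. For $b \in \mathcal{B}_g$ let $Y_b$ be a function of the actions of group $g$, and assume that always $\sum_{b \in \mathcal{B}_g}|Y_b| \leq 1$. Then one can add at most $2^{6L}$ players with two actions each, and define $\bm{\sigma} \in \{-1,1\}^L$ as a function of their actions, so that the following holds whatever the payoffs of the other players are. In every $\eps$-Nash equilibrium, the vector $\bm{\mu} := (\E[Y_b])_{b \in [L]}$ satisfies
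\[
 \E[\inn{\bm{\sigma}}{\bm{\mu}}] \geq 0.8\,\|\bm{\mu}\|_1 - C_2\,\eps\sqrt{G},
\]
where $C_2$ is an absolute constant.
\end{lemma}
\begin{proof}
For $\bm{\pi} \in \{-1,0,1\}^L$ let $F_{\bm{\pi}}$ be the function $\psi$ from Lemma~\ref{lem:Majority}, evaluated at the $G$ numbers $\sum_{b \in \m{B}_g}\pi_bY_b$. The groups are independent and $\psi$ is multi-affine, so
\[
 \E[F_{\bm{\pi}}] = \psi(\bm{\nu}), \qquad \textrm{where } \nu_g := \sum_{b \in \mathcal{B}_g}\pi_b\mu_b.
\]
For each $\bm{\pi}$ we add $10L+1$ players, who get $F_{\bm{\pi}}-10\eps$ when active and $0$ when idle. We say that $\bm{\pi}$ \emph{fires} if a majority of them is active. Let $\bm{\sigma}$ be the first sign vector for which no $\bm{\pi} \in \prod_b\{0,-\sigma_b\}$ fires. If there is none, let $\bm{\sigma} := \bm{1}$.

By Lemma~\ref{lem:Gap}, each of these players is active with probability at most $0.1$ if $\E[F_{\bm{\pi}}] \leq 0$, and idle with probability at most $0.1$ if $\E[F_{\bm{\pi}}] \geq 20\eps$. In both cases the majority errs with probability at most $0.6^{10L}$, by the Chernoff bound. Since $3^L \cdot 0.6^{10L} \leq 0.1$, with probability at least $0.9$ no majority errs. Consider such an outcome.

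A sign vector with $\sigma_b\mu_b \geq 0$ for all $b$ passes the test, since the associated vectors $\bm{\pi}$ have $\bm{\nu} \leq \bm{0}$ and hence $\E[F_{\bm{\pi}}] \leq 0$. So the chosen $\bm{\sigma}$ also passes it. Let $\pi_b := -\sigma_b$ if $\sigma_b\mu_b<0$ and $\pi_b := 0$ otherwise. For this $\bm{\pi}$ we have $\bm{\nu} \geq \bm{0}$ and $\inn{\bm{\sigma}}{\bm{\mu}} = \|\bm{\mu}\|_1-2\|\bm{\nu}\|_1$. As $\bm{\pi}$ does not fire, $\psi(\bm{\nu})<20\eps$. Since $\eps$ is small, Lemma~\ref{lem:Majority} gives $\|\bm{\nu}\|_1 \lesssim \eps\sqrt{G}$. In the remaining outcomes we use $\inn{\bm{\sigma}}{\bm{\mu}} \geq -\|\bm{\mu}\|_1$.
\end{proof}

\subsection{Many players}

The next construction already gives the bound $\Omega(\sqrt{\log n})$ for games with two actions.

\begin{proof}[Proof of Theorem~\ref{thm:Lower}.(C)]
By (B) we may assume $n \geq 2^7$. Let
\[
 L_1 := \lfloor \tfrac17\log_2 n \rfloor, \qquad h := \min\{\lfloor m/2 \rfloor, L_1\}, \qquad G := \lfloor L_1/h \rfloor, \qquad L := Gh.
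\]
For a small absolute constant $c>0$ put $K := ch\sqrt{G}/\eps$. This has the order claimed in (C). It suffices to consider $k \in [K/2,K]$, and then $k \geq 2h$ because $\eps$ is small.

There are $G$ source players, each forming a group of its own. Player $g$ owns a set $\mathcal{B}_g$ of $h$ indices and has the actions $b^+$ and $b^-$ for each $b \in \mathcal{B}_g$. Define
\[
 Y_b := \frac12\Big(\mathbf{1}[b^+ \textrm{ is played}]-\mathbf{1}[b^- \textrm{ is played}]-\frac{1}{2k}\Big)
\]
and add the team from Lemma~\ref{lem:Team}. Action $b^+$ pays $-\sigma_b$ and action $b^-$ pays $\sigma_b$. The number of players is at most $G+2^{6L} \leq n$.

Consider a $k$-uniform $\eps$-Nash equilibrium and let $\bm{z} := \E[\bm{\sigma}]$. Every $\mu_b$ is an odd multiple of $1/(4k)$, so $\|\bm{\mu}\|_1 \geq Gh/(4k) \geq \eps\sqrt{G}/(4c)$. For small $c$, Lemma~\ref{lem:Team} gives $\inn{\bm{z}}{\bm{\mu}} \geq \frac12\|\bm{\mu}\|_1$. Hence some player $g$ has
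\[
 \sum_{b \in \mathcal{B}_g}z_b\mu_b \geq \frac12\sum_{b \in \mathcal{B}_g}|\mu_b| > 0.
\]
Then $|z_b| \geq \frac12$ for some $b \in \mathcal{B}_g$, so this player has an action that pays at least $\frac12$. But the player's payoff in the equilibrium is $-\sum_{b \in \mathcal{B}_g}z_b(2\mu_b+\frac{1}{2k}) \leq \frac{h}{2k} \leq \frac14$, a contradiction.
\end{proof}

To obtain the right dependence on $\eps$, we make the source players active only rarely. Then up to about $1/\eps$ of them can share one group.

\begin{proof}[Proof of Theorem~\ref{thm:Lower}.(D)]
Let $G,L_0,d_0 \in \setN$ be parameters, to be chosen at the end, with $s_0 := L_0d_0 \leq 1/(80\eps)$. Put
\[
 L := GL_0, \qquad p := \frac{1}{8s_0} \geq 10\eps, \qquad K := \frac{c\sqrt{Ls_0}}{\eps},
\]
where $c>0$ is a small absolute constant. Let $k \in [K/2,K]$. As $\eps$ is small we have $k \geq 1/p$, so there is an odd multiple $x^*$ of $1/(2k)$ in $[p,2p]$. Set $\tau := x^*/(1-x^*)$ and note that $s_0\tau \leq 1$. Let $\bm{B} \in \{-1,1\}^{R \times d_0}$ be the matrix from Lemma~\ref{lem:Kashin}.

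\paragraph{The game.} There are $G$ groups of source players. Each group consists of $L_0$ blocks of $d_0$ players, and within each block we identify the players with the columns of $\bm{B}$. A source player is either active or idle. For a row $i \in [R]$ and a block $b \in [L]$ in group $g$, define
\[
 Y_{i,b} := \begin{cases}
 -\tau\inn{\bm{B}_i}{\bm{1}} & \textrm{if no player of group $g$ is active,} \\
 B_{ij} & \textrm{if $j$ is the only active player of group $g$ and $j$ lies in block $b$,} \\
 0 & \textrm{otherwise.}
 \end{cases}
\]
For fixed $i$, the values $|Y_{i,b}|$ within one group sum to at most $1$. So for each $i$ we can add a team from Lemma~\ref{lem:Team}, with output $\bm{\sigma}_i \in \{-1,1\}^L$. For each source player $j$, say in block $b$, we add two more players and define the payoffs as follows. Idle actions pay $0$.
\begin{itemize}
\item The \emph{guard} of $j$ gets $\mathbf{1}[j \textrm{ is active}]-3p$ when active.
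\item The \emph{amplifier} of $j$ chooses $\alpha_j \in \{-1,1\}$ and gets $\alpha_j \cdot \frac1R\sum_{i=1}^R B_{ij}\sigma_{i,b}$.
\item Player $j$ gets $-\alpha_j-3 \cdot \mathbf{1}[\textrm{the guard of $j$ is active}]$ when active.
\end{itemize}

\paragraph{No equilibrium is $k$-uniform.} Consider a $k$-uniform $\eps$-Nash equilibrium, and let $x_j$ be the probability that source player $j$ is active. If $x_j \geq 4p$, then by Lemma~\ref{lem:Gap} the guard of $j$ is active with probability at least $0.9$. Being active then pays $j$ less than $-1$, which contradicts $x_j>\eps$. So $x_j<4p$ for all $j$.

Let $Z_b$ be the probability that the whole group containing block $b$ is idle. Then $Z_b \geq 1-4ps_0 = \frac12$. Put $e_j := x_j/(1-x_j)-\tau$, and let $\bm{e}^b$ be the restriction of $\bm{e}$ to block $b$. The number $e_j$ has the sign of $x_j-x^*$, and $|e_j| \geq |x_j-x^*| \geq 1/(2k)$. Hence
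\[
 \Sigma := \sum_{b=1}^L Z_b\|\bm{e}^b\|_2 \geq \frac{L\sqrt{d_0}}{4k} \geq \frac{\eps\sqrt{G}}{4c}.
\]
For $j$ in block $b$ let $z_j := \frac1R\sum_i B_{ij}\E[\sigma_{i,b}]$. We have $\E[Y_{i,b}] = Z_b\inn{\bm{B}_i}{\bm{e}^b}$. Averaging Lemma~\ref{lem:Team} over the rows and using Lemma~\ref{lem:Kashin}, we find that for small $c$,
\[
 \sum_{b=1}^L Z_b\inn{\bm{z}^b}{\bm{e}^b} \geq 0.8\,c_1\Sigma-C_2\,\eps\sqrt{G} \geq \frac{c_1}{2}\Sigma.
\]
So some block satisfies $\inn{\bm{z}^b}{\bm{e}^b} \geq \frac{c_1}{2}\|\bm{e}^b\|_2 \geq \frac{c_1}{2\sqrt{d_0}}\|\bm{e}^b\|_1$. It contains a player $j$ with $\sign(e_j)z_j \geq c_1/(2\sqrt{d_0}) \geq 5\eps$, where we use that $d_0 \leq 1/(80\eps)$ and that $\eps$ is small. By Lemma~\ref{lem:Gap}, the amplifier of this player has $\sign(e_j)\E[\alpha_j] \geq 0.8$.

If $e_j>0$, then $x_j \geq p$ and being active pays at most $-0.8$. So $j$ gains $0.8p>\eps$ by staying idle. If $e_j<0$, then $x_j \leq 2p$, and the guard of $j$ is active with probability at most $\eps/p \leq 0.1$. Then being active pays at least $0.5$, although $j$ is idle with probability at least $\frac12$. Both cases are impossible.

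\paragraph{Choice of parameters.} All players have two actions, and their number is at most $3Ld_0+C_1d_02^{6L} \leq C_3d_02^{6L}$ with $C_3 := C_1+1$. Let $s_1 := \lfloor s/(80C_3) \rfloor$. If $s_1 = 0$, then $n$ is bounded because $\eps$ is small, and (D) follows from (B). Otherwise let $L_1$ be the largest integer with $C_3s_12^{6L_1} \leq n$. Then $L_1 \geq 1$ and $L_1 \gtrsim \log(2n/s)$. We choose
\[
 (G,L_0,d_0) := \begin{cases} (1,\ L_1,\ \lfloor s_1/L_1 \rfloor) & \textrm{if } L_1 \leq s_1, \\ (\lfloor L_1/s_1 \rfloor,\ s_1,\ 1) & \textrm{otherwise.} \end{cases}
\]
In both cases $s_1/2 \leq s_0 \leq s_1 \leq 1/(80\eps)$ and $L_1/2 \leq L \leq L_1$. So the game has at most $n$ players, and $K \gtrsim \sqrt{s\log(2n/s)}/\eps$.
\end{proof}

\end{document}
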